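\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{A Short Proof that Substitution Tilings Give Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\biLip}{biLip}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $f_\tau$ be the function that equals $1/\abs{T}$ inside each tile $T$ of a
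primitive substitution tiling $\tau$ of $\R^d$. Solomon proved that $f_\tau$ is
the Jacobian of a biLipschitz homeomorphism, provided the basic tiles satisfy a
local condition. We give a short proof of his theorem, in which one telescoping
sum replaces the Perron--Frobenius theory and the discrepancy estimates. We then
show that the part of the condition which the proof uses is always satisfied. So
the conclusion holds in every dimension and for tiles of every shape.
\end{abstract}

\section{Introduction}

\begin{definition}\label{def:f}
Given a tiling $\tau$ of a subset of $\R^d$, we write
\[f_\tau=\sum_{T\in\tau}\frac{1}{\abs{T}}\,\mathbf{1}_{\inter(T)},\]
where $\abs{\cdot}$ is Lebesgue measure.
\end{definition}

Our subject is the equation $\Jac(\Phi)=f_\tau$, in which the unknown $\Phi$ is a
biLipschitz homeomorphism of $\R^d$. Interest in it comes from separated nets: if
a solution exists, then a net with one point in each tile is biLipschitz
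equivalent to $\Z^d$ (see \cite{BK02,McM98}, and \cite{SS26} for a recent survey).
Burago and Kleiner \cite{BK98} and McMullen \cite{McM98} found nets that are not
equivalent to a lattice, so some assumption on $\tau$ is needed.

For functions that are constant on lattice squares, Burago and Kleiner
\cite{BK02} solved the equation when the averages over large squares converge
fast enough. Aliste-Prieto, Coronel and Gambaudo \cite{ACG13} did the same in all
dimensions, using a construction of Rivi\`ere and Ye \cite{RY96}. Solomon
\cite{S13}, answering a question of McMullen, replaced the dyadic squares by the
hierarchy of a substitution and obtained the theorem below. Its terms are
explained in \S\ref{sec:prelim}.

\begin{thm}[Solomon]\label{thm:main}
Let $\tau$ be a primitive substitution tiling of $\R^d$ and let $C\ge0$. Assume
that whenever $f$ is a weight function on a basic tile $\T$, some biLipschitz
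homeomorphism $\varphi$ of $\T$ satisfies
\begin{equation}\label{eq:local}
\varphi|_{\partial\T}=id,\qquad
\Jac(\varphi)=\frac{\abs{\T}}{\int_\T f}\,f\ \text{ a.e.},\qquad
\biLip(\varphi)\le\left(\frac{\max f}{\min f}\right)^C .
\end{equation}
Then $f_\tau$ is a.e.\ equal to the Jacobian of a biLipschitz homeomorphism of
$\R^d$.
\end{thm}

\begin{remark}\label{rem:range}
As in \cite{S13}, only weights in a fixed range are needed. Our proof applies
\eqref{eq:local} only when the values of $f$ lie between $1/\max_i\abs{\T_i}$ and
$1/\min_i\abs{\T_i}$, where the $\T_i$ are the basic tiles.
\end{remark}

The proof in \cite{S13} rests on two earlier results. One is the existence of an
infinite sequence of inflations of $\tau$. The other is a discrepancy estimate
from \cite{S11}, which says that the densities of supertiles approach an
asymptotic density exponentially fast, and which is derived from the
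Perron--Frobenius theorem and bounds on the remaining generalized eigenspaces.
Our proof, in \S\ref{sec:main}, needs neither. We work inside one supertile at a
time, and we use no eigenvalue, no limiting density and no rate of convergence.
The gap between the largest and the smallest density at a given level is at most
a constant times the amount by which the largest density drops over the next few
levels. The drops telescope, so the gaps are summable, and this is all one needs.

The scheme of composing local maps along a hierarchy and passing to a limit is
that of \cite{BK02,RY96,S13}. The inequality behind the telescoping is the
classical Markov--Doeblin estimate for averages. Arguments of that kind give the
convergence of patch frequencies in linearly repetitive Delone sets
\cite{LP03,AC11}.

In \cite{S13} the local condition is checked for star-shaped tiles in the plane,
by adapting two lemmas from \cite{BK02}. In \S\ref{sec:div} and \S\ref{sec:appl},
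which play no part in the proof of Theorem \ref{thm:main}, we replace that
argument by one that ignores the shape of the tiles. This gives the following
statement, which we have not found in the literature.

\begin{thm}\label{thm:all}
If $\tau$ is any primitive substitution tiling of $\R^d$, then $\Jac(\Phi)=f_\tau$
a.e.\ for some biLipschitz homeomorphism $\Phi$ of $\R^d$.
\end{thm}

\begin{cor}[Solomon]\label{cor:penrose}
The same conclusion holds for primitive star-shaped substitution tilings of the
plane, and for Penrose tilings.
\end{cor}

\section{Preliminaries and Previous Results}\label{sec:prelim}

By a \emph{tile} we mean a homeomorphic image in $\R^d$ of the closed $d$-ball.
By invariance of domain, the interior of a tile is connected and dense in the
tile. A \emph{tiling} of a set expresses it as a countable union of tiles with
disjoint interiors. We write $\Jac(\varphi)=\det D\varphi$, and
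$\biLip(\varphi)$ is the least $L\ge1$ for which both $\varphi$ and
$\varphi^{-1}$ are $L$-Lipschitz. BiLipschitz maps preserve null sets, so they
obey the chain rule a.e.

\begin{definition}
A \emph{substitution} $H$ with inflation constant $\xi>1$ consists of
\emph{basic tiles} $\T_1,\ldots,\T_n$ and a finite tiling $H(\T_i)$ of each of
them. The members of $H(\T_i)$ are the \emph{children} of $\T_i$. Each child is
given as the image of a basic tile, its \emph{type}, under a similarity of ratio
$1/\xi$. These similarities allow us to iterate the rule, which produces tilings
$H^m(\T_i)$ of $\T_i$. We call $H$ \emph{primitive} if there is a $k\ge1$ such
that all types occur in every $H^k(\T_i)$.
\end{definition}

\begin{definition}
A \emph{supertile of order $m$} is a congruent copy of some $\xi^m\T_i$, equipped
with the corresponding copy of the tiling $\xi^mH^m(\T_i)$. A tiling $\tau$ of
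$\R^d$ is a \emph{substitution tiling} of $H$ if every subfamily of $\tau$ with
bounded union is part of the tiling of some supertile. It is \emph{primitive} if
$H$ is.
\end{definition}

A similar copy $T$ of a basic tile inherits its children. In particular, the
children of a supertile of order $m+1$ are supertiles of order $m$. A
\emph{weight function} on $T$ takes a constant positive value on the interior of
each child, and $\max f$, $\min f$ refer to these values. Conjugating by a
similarity, we see that if \eqref{eq:local} can be solved on a basic tile, then it
can be solved on all its similar copies with the same $C$.

The following two facts are standard.

\begin{lem}\label{lem:null}
The boundary of a basic tile $\T$ is a null set.
\end{lem}
\begin{proof}
A point $x\in\partial\T$ lies in some tile of $H^m(\T)$, for each $m$. That tile
has diameter $O(\xi^{-m})$ and contains an open ball of radius comparable to
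$\xi^{-m}$, which misses $\partial\T$. So $\partial\T$ has no Lebesgue density
point.
\end{proof}

\begin{lem}\label{lem:glue}
Let $S$ be tiled by finitely many tiles $S_i$, and let $\varphi_i$ be a
homeomorphism of $S_i$ that fixes $\partial S_i$ pointwise, with
$\biLip(\varphi_i)\le L$. Then the $\varphi_i$ combine to a homeomorphism
$\varphi$ of $S$ that fixes $\partial S$ pointwise, with $\biLip(\varphi)\le L$.
\end{lem}
\begin{proof}
Distinct tiles meet only along their boundaries, so $\varphi$ is a well defined
bijection, and it fixes $\partial S\subseteq\bigcup\partial S_i$. Let $x\in S_i$
and $y\in S_j$ with $i\ne j$. Let $u$ be the last point of $S_i$ on the segment
$[x,y]$, and $v$ the first point of $S_j$ on $[u,y]$. Then $u\in\partial S_i$ and
$v\in\partial S_j$ are fixed, so
\[\abs{\varphi(x)-\varphi(y)}\le L\abs{x-u}+\abs{u-v}+L\abs{v-y}\le L\abs{x-y}.\]
The inverse is treated in the same way.
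\end{proof}

We also use the classical \emph{weak continuity of the Jacobian}
\cite[\S8.2.4]{Ev10}: if maps $u_j$ from a ball $B\subseteq\R^d$ to $\R^d$ are
uniformly Lipschitz and converge uniformly to $u$, then
$\int_Bh\Jac(u_j)\to\int_Bh\Jac(u)$ for all $h\in C_c^\infty(B)$.

\section{Proof of the Main Theorem}\label{sec:main}

For a supertile $S$, let $f_S$ be the function that Definition \ref{def:f}
attaches to its tiling. The mean value $\mu(S)$ of $f_S$ on $S$ is the
\emph{density} of $S$. It depends only on the order and the type of $S$. Let
$a_m$ and $b_m$ be the smallest and the largest density in order $m$. By Lemma
\ref{lem:null}, $\mu(S)$ is the volume-weighted average of the densities of the
supertiles of any given lower order that make up $S$. Hence
\[1/\max_i\abs{\T_i}=a_0\le a_m\le b_m\le b_0=1/\min_i\abs{\T_i}.\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
By primitivity, each supertile of order $m+k$ has a supertile of density $a_m$
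among its pieces of order $m$. That piece takes up at least the fraction
$\theta=\xi^{-kd}a_0/b_0$ of the volume. Thus
$b_{m+k}\le\theta a_m+(1-\theta)b_m$, that is,
\begin{equation}\label{eq:drop}
\theta\,(b_m-a_m)\le b_m-b_{m+k}.
\end{equation}
The right side telescopes, so $\sum_m(b_m-a_m)\le kb_0/\theta$. Since
$\log(b_m/a_m)\le(b_m-a_m)/a_0$, it follows that for all $m$
\[L_m:=\prod_{j<m}(b_j/a_j)^C\le L:=\exp\left(\frac{Ckb_0}{\theta a_0}\right).\]

We claim that every supertile $S$ of order $m$ has a homeomorphism $\Phi_S$ with
\begin{equation}\label{eq:super}
\Phi_S|_{\partial S}=id,\qquad \Jac(\Phi_S)=f_S/\mu(S)\ \text{ a.e.},\qquad
\biLip(\Phi_S)\le L_m.
\end{equation}
For $m=0$ take the identity. If $S$ has order $m+1$, let $\Psi$ be the map glued
from the maps $\Phi_{S'}$ of its children $S'$ by Lemma \ref{lem:glue}. Let
$\varphi$ satisfy \eqref{eq:local} on $S$ for the weight that equals $\mu(S')$ on
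each child $S'$. This weight has mean $\mu(S)$ and values in $[a_m,b_m]$. So
$\Phi_S=\varphi\circ\Psi$ fixes $\partial S$ and has
$\biLip(\Phi_S)\le(b_m/a_m)^CL_m=L_{m+1}$. As $\Psi$ preserves each child $S'$,
a.e.\ on $S'$ we have
\[\Jac(\Phi_S)=\frac{\mu(S')}{\mu(S)}\cdot\frac{f_{S'}}{\mu(S')}
=\frac{f_S}{\mu(S)},\]
which proves \eqref{eq:super}.

Finally, the tiles of $\tau$ that meet the ball $B(0,j)$ belong to some supertile
$S_j$. On this ball put
\[u_j=\mu(S_j)^{1/d}\,\bigl(\Phi_{S_j}-\Phi_{S_j}(0)\bigr).\]
Then $u_j(0)=0$, $\Jac(u_j)=f_\tau$ a.e., and
$\biLip(u_j)\le L\max\{b_0,1/a_0\}^{1/d}$. By the Arzel\`a--Ascoli theorem, a
subsequence converges locally uniformly to a biLipschitz map $\Phi:\R^d\to\R^d$.
Its image is closed, and is open by invariance of domain, so $\Phi$ is onto. Weak
continuity of the Jacobian gives $\Jac(\Phi)=f_\tau$ a.e.
\end{proof}

\section{The Divergence Lemma}\label{sec:div}

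We turn to Theorem \ref{thm:all}. The aim of this section is to build a Lipschitz
vector field that vanishes on the boundary of a tile and collects the volume of
the tile into a small bump.

\begin{definition}
Let $\Omega\subseteq\R^d$ be bounded and open. A continuous vector field $V$ on
$\R^d$ is \emph{admissible on $\Omega$} if it vanishes outside $\Omega$, is smooth
in $\Omega$, and $\norm{V}:=\sup_\Omega\norm{DV}$ is finite. A \emph{bump} is a
smooth, even, compactly supported function $\rho\ge0$ with $\int\rho=1$.
\end{definition}

An admissible field satisfies $\abs{V(x)}\le\norm{V}\dist(x,\R^d\setminus\Omega)$.
It is $\norm{V}$-Lipschitz on $\R^d$: on a segment inside $\Omega$ use the bound on
$DV$, and on any other segment apply the last inequality at both endpoints.

\begin{lem}\label{lem:div}
Let $T$ be a similar copy of a basic tile and let $p\in\inter(T)$. For every bump
$\rho$ supported in a small enough ball around $0$, there is a field $V_{T,p}$,
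admissible on $\inter(T)$, such that
\[\dv V_{T,p}=1-\abs{T}\,\rho(\cdot-p)\quad\text{in }\inter(T).\]
\end{lem}

We construct the field by moving bumps along curves. This is the idea of
Bogovskii's formula, in the form that Acosta, Dur\'an and Muschietti
\cite{ADM06} gave it on John domains. Here the substitution supplies the curves.
Write $\Omega=\inter(T)$ and $\delta(x)=\dist(x,\R^d\setminus\Omega)$.

\begin{claim}\label{claim:paths}
There are a constant $M\ge1$ and $M$-Lipschitz paths $\beta_y:[0,1]\to\Omega$,
one for each $y\in\Omega$, Borel in $(y,t)$, such that
\[\beta_y(t)=y\ \text{ for }t\le\delta(y)/M,\qquad \beta_y(1)=p,\qquad
\delta(\beta_y(t))\ge t/M\ \text{ for all }t.\]
\end{claim}
\begin{proof}
Mark an interior point in each basic tile, so that the mark inherited by $T$ is
$p$. In each basic tile, join the mark of every child to the mark of the tile by
a polygonal path in the interior of the tile. All descendants of $T$ inherit
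marks and paths.

Given $y$, put $S_0=T$, and let $S_{j+1}$ be the first child of $S_j$, in a fixed
ordering, that contains $y$. Set $\gamma_y(0)=y$. During $[\xi^{-j-1},\xi^{-j}]$,
let $\gamma_y$ run at constant speed along the path from the mark of $S_{j+1}$ to
the mark of $S_j$. This piece is one of finitely many paths, scaled by
$\xi^{-j}$. So for some $A\ge1$, independent of $y$ and $j$, its speed is at most
$A$ and its distance from the complement of $\inter(S_j)\subseteq\Omega$ is at
least $\xi^{-j}/A$. The tiles $S_j$ shrink to $y$, so $\gamma_y$ is $A$-Lipschitz
on $[0,1]$, and $\delta(\gamma_y(s))\ge s/A$. The restriction of $\gamma_y$ to
$[\xi^{-j},1]$ depends only on $S_1,\ldots,S_j$, so $\gamma_y(s)$ is Borel in
$(y,s)$.

Now we delay the departure. With $\Delta=\diam T$, put
\[\beta_y(t)=\gamma_y(s),\qquad
s=\min\bigl\{1,\max\{0,\,2t-\delta(y)/\Delta\}\bigr\}.\]
This path is $2A$-Lipschitz, stays at $y$ until time $\delta(y)/(2\Delta)$, and
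ends at $p$. We have $t\le s+\delta(y)/\Delta$, while $s\le A\,\delta(\beta_y(t))$
and
\[\delta(y)\le\delta(\beta_y(t))+As\le(1+A^2)\,\delta(\beta_y(t)).\]
So $M=\max\{2A,\,2\Delta,\,A+(1+A^2)/\Delta\}$ will do.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:div}]
Let $\rho$ be supported in $B(0,1/(2M))$, and write $\rho_t(z)=t^{-d}\rho(z/t)$.
For $0<t\le1$ define
\begin{align*}
h_t(x)&=\int_\Omega\rho_t(x-\beta_y(t))\,dy,\\
J_t(x)&=\int_\Omega\rho_t(x-\beta_y(t))
\left(\beta_y'(t)+\frac{x-\beta_y(t)}{t}\right)dy,
\end{align*}
where $\beta_y'(t)$ is taken to be $0$ if it does not exist. Since
$\partial_t\rho_t(z)=-\dv(\rho_t(z)z/t)$, for each $y$ and a.e.\ $t$ the
$t$-derivative of the first integrand is minus the $x$-divergence of the second.
By Fubini's theorem, for $0<\varepsilon<1$,
\begin{equation}\label{eq:cont}
\dv\int_\varepsilon^1J_t\,dt=h_\varepsilon-h_1
=h_\varepsilon-\abs{T}\,\rho(\cdot-p).
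\end{equation}

A point $y$ contributes to $h_t(x)$ or $J_t(x)$ only if
$\abs{x-\beta_y(t)}<t/(2M)$. By Claim \ref{claim:paths}, this forces
$\abs{x-y}<2Mt$ and $\delta(x)>t/(2M)$. We draw three conclusions.
\begin{itemize}
\item The contributing points $y$ have volume $O(t^d)$. So $\abs{J_t}\le K$ and
$\norm{DJ_t}\le K/t$, with $K$ independent of $x$ and $t$.
\item If $t\ge2M\delta(x)$, then no point contributes, and $J_t(x)=0$.
\item If $t<\delta(x)/(3M)$, then every $y\in B(x,2Mt)$ has $\delta(y)>Mt$, so it
lies in $\Omega$ and has not yet started to move. Hence $h_t(x)=\int\rho_t=1$, and
$J_t(x)=t^{-1}\int z\rho_t(z)\,dz=0$ because $\rho$ is even.
\end{itemize}

Put $V_{T,p}=\int_0^1J_t\,dt$. This field vanishes outside $\Omega$. Near a point
of $\Omega$, all small times may be omitted from the integral. So $V_{T,p}$ is
smooth in $\Omega$, and \eqref{eq:cont} shows that it has the required
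divergence. At a point $x\in\Omega$, both $J_t(x)$ and $DJ_t(x)$ vanish unless
$\delta(x)/(3M)\le t\le2M\delta(x)$. Therefore
\[\abs{V_{T,p}(x)}\le2MK\delta(x),\qquad\norm{DV_{T,p}(x)}\le K\log(6M^2),\]
and $V_{T,p}$ is admissible.
\end{proof}

\section{Application for Arbitrary Substitution Tilings}\label{sec:appl}

Here we verify the local condition for weights in a fixed range.

\begin{prop}\label{prop:local}
Let $\T$ be a basic tile of a substitution, and let $0<a\le b$. There is a
constant $C$ such that for every weight function $f$ on $\T$ with values in
$[a,b]$, some biLipschitz homeomorphism $\varphi$ of $\T$ satisfies
\eqref{eq:local}.
\end{prop}

To pass from vector fields to maps we use Moser's method \cite{Mo65}, in the
following form.

\begin{lem}\label{lem:moser}
Let $g_0,g_1$ be smooth functions on a bounded open set $\Omega$, with
$g_i\ge a>0$ and $\abs{\nabla g_i}\le G$. Let $X$ be admissible on $\Omega$, with
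$\dv X=g_0-g_1$ in $\Omega$. Then there is a homeomorphism $\varphi$ of $\R^d$,
equal to the identity outside $\Omega$, such that
\[(g_1\circ\varphi)\Jac(\varphi)=g_0\ \text{ in }\Omega,\qquad
\biLip(\varphi)\le e^{K\norm{X}},\]
where $K=1/a+G\diam(\Omega)/a^2$.
\end{lem}
\begin{proof}
For $t\in[0,1]$ let $g_t=(1-t)g_0+tg_1$, and let $v_t$ be $X/g_t$ in $\Omega$ and
$0$ elsewhere. Since $\abs{X}\le\norm{X}\diam\Omega$, the field $v_t$ is
admissible, with $\norm{v_t}\le K\norm{X}$. Its flow $\varphi_t$ therefore exists
on $\R^d$, fixes all points outside $\Omega$, and is smooth in $\Omega$.
Gronwall's inequality gives $\biLip(\varphi_1)\le e^{K\norm{X}}$. In $\Omega$,
Liouville's formula gives
\[\frac{d}{dt}\bigl[(g_t\circ\varphi_t)\Jac(\varphi_t)\bigr]
=\bigl((\partial_tg_t+\dv(g_tv_t))\circ\varphi_t\bigr)\Jac(\varphi_t)=0.\]
Take $\varphi=\varphi_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
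Choose an interior point $p_S$ in each child $S$ of $\T$. Fix one bump $\rho$
with support so small that each $\rho(\cdot-p_S)$ is supported in $\inter(S)$,
and Lemma \ref{lem:div} applies to all the pairs $(S,p_S)$ and $(\T,p_S)$. These
choices do not depend on $f$.

Let $\bar f$ be the mean of $f$, let $\omega=\max f-\min f$, and let
$c_S\in[0,\omega]$ be the value of $f-\min f$ on $\inter(S)$. Define
\[g=\min f+\sum_Sc_S\abs{S}\,\rho(\cdot-p_S),\]
\[X=\sum_Sc_SV_{S,p_S},\qquad Y=-\sum_Sc_S\frac{\abs{S}}{\abs{\T}}V_{\T,p_S}.\]
The function $g$ is smooth, $g\ge a$, and $\abs{\nabla g}$ is bounded
independently of $f$. The field $X$ is admissible on $\bigcup_S\inter(S)$, where
$f$ is locally constant and $\dv X=f-g$. The field $Y$ is admissible on
$\inter(\T)$, where $\dv Y=g-\bar f$, because
$\sum_Sc_S\abs{S}/\abs{\T}=\bar f-\min f$. Both $\norm{X}$ and $\norm{Y}$ are at
most a constant times $\omega$.

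Applying Lemma \ref{lem:moser} to $X$ and to $Y$, we get homeomorphisms $\psi_1$
and $\psi_2$ of $\T$ that fix $\partial\T$ pointwise, with
\[(g\circ\psi_1)\Jac(\psi_1)=f,\qquad\bar f\,\Jac(\psi_2)=g\qquad\text{a.e.}\]
So $\varphi=\psi_2\circ\psi_1$ has Jacobian $f/\bar f$ a.e., and
$\biLip(\varphi)\le e^{K'\omega}$ with $K'$ independent of $f$. Since
$\omega\le b\log(\max f/\min f)$, we may take $C=K'b$.
\end{proof}

Proposition \ref{prop:local}, applied to each basic tile with $a=a_0$ and
$b=b_0$, supplies every instance of \eqref{eq:local} that was used in
\S\ref{sec:main}. This proves Theorem \ref{thm:all}. Corollary \ref{cor:penrose}
is a special case, once we recall that cutting each rhomb, kite or dart of a
Penrose tiling into two congruent triangles gives a primitive substitution
tiling, and only multiplies $f_\tau$ by $2$ a.e.

\end{document}
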